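\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Dipolar Hopf Insulators with Arbitrary Linking Number and Optimal Gap Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodically driven lattices of dipolar spins have been proposed as Hopf insulators with linking number $h=\pm1$. We show that they can realize every integer $h$, using one field gradient with a time-dependent amplitude. The band gap is of order $|h|^{-3/4}$ in units of the dipolar energy. This exponent is optimal: no translation-invariant high-frequency modulation of the on-site energies does better, apart from at most a logarithm of the hopping range. The construction rests on solvable models whose Hopf invariant is twice the area of a lattice polygon. For $h=\pm1$ it gives a gap above $0.60$ times the nearest-neighbor inter-sublattice hopping, compared with the value $0.26$ previously found numerically. All results are analytical and include the entire $1/R^3$ tail of the interaction.
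\end{abstract}

\maketitle

Many topological phases are labeled by an integer that can, in principle, take any value~\cite{hasan}. Ultracold atoms and molecules offer a way to explore such families, since their couplings can be reshaped by external fields~\cite{goldman}. The available interaction energy is finite, however, and a more intricate band structure must be paid for with a smaller gap. For Chern insulators this trade-off is the subject of general bounds~\cite{onishi}.

Much less is known about the Hopf insulator (HI), a three-dimensional two-band phase whose invariant $h$ is a linking number~\cite{mrw,kennedy,nelson}. Tight-binding models exist for every $h$ if the hoppings may be chosen freely~\cite{deng}, and a model with $h=4$ has been built as a classical circuit~\cite{circuit}. Recent work also constrains how flat the bands can be at finite range~\cite{liu}. The proposal closest to ours is that of Schuster \emph{et al.}~\cite{prl,pra}, who combined dipolar spin exchange with two Floquet drives, a checkerboard pattern and a vertical gradient. With the hoppings cut off at eight sites, they numerically obtained $h=\pm1$ and gaps of about $0.26\,t_{\rm nn}$, where $t_{\rm nn}$ is the nearest-neighbor inter-sublattice hopping. They left higher linking numbers open.

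Three obstacles stand in the way of going further. First, a large $h$ requires hopping over long distances, where the dipolar interaction is weak. Second, the intra- and inter-sublattice hoppings must be shaped by the same drive, and compete for its duty cycle. Third, the $1/R^3$ tail is not absolutely summable in three dimensions, so its removal needs justification.

In this Letter, we overcome these obstacles and determine how the best attainable gap scales with $h$. We introduce HIs in which the Berry connection traces a polygon, and show that a single modulated gradient generates them from the dipolar interaction. We then prove a matching upper bound on the gap. Filtering spin couplings with gradients and pulse sequences is an established technique~\cite{ajoy,hayes,lee,hung}. The exponent $3/4$ is familiar from the energy of knotted fields~\cite{vk,fh,riviere}. What is new here is the realization of all Hopf phases with controlled gaps, and the appearance of this exponent as a limit on Floquet engineering.

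\emph{Model.}---Consider a continuous, gapped two-band Hamiltonian $H(\mathbf k)=n_0(\mathbf k)+\mathbf n(\mathbf k)\cdot\boldsymbol\sigma$ on $T^3=[0,2\pi)^3$. If its Chern numbers vanish, the lower band has a periodic eigenvector with Berry connection $\mathbf A$, and
\begin{equation}
h=-\frac{1}{4\pi^2}\int_{T^3} d^3k\;\mathbf A\cdot(\nabla\times\mathbf A).
\label{hopf}
\end{equation}
This integer is the linking number of the pre-images of two points under $\mathbf n/|\mathbf n|$. We write $E_g$ for the width of the energy window separating the bands, so that $2|\mathbf n|\ge E_g$.

We use the spins of Refs.~\cite{prl,pra}. Molecules occupy two sublattices of a tetragonal lattice with in-plane period $a$ and vertical period $c$. An excitation is the rotational state $|1,0\rangle$ on sublattice $A$ and $|1,1\rangle$ on sublattice $B$, above the state $|0,0\rangle$. Both transitions have dipole moment $d$, and we set $t_0=d^2/4\pi\epsilon_0a^3$. A single excitation hops between unit cells separated by $\mathbf r\in\mathbb Z^3$ with amplitudes
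\begin{equation}
\begin{split}
t^{AA}_{\mathbf r}&=-2t^{BB}_{\mathbf r}=t_0\,\frac{a^3}{R^3}\,(1-3\cos^2\theta),\\
t^{AB}_{\mathbf r}&=-\frac{3t_0}{\sqrt2}\,\frac{a^3}{R^3}\,\cos\theta\sin\theta\,e^{i\phi},
\end{split}
\label{bare}
\end{equation}
where $(R,\theta,\phi)$ is the separation of the two molecules. Ewald summation shows that $K^{\alpha\beta}(\mathbf k)=\sum_{\mathbf r}t^{\alpha\beta}_{\mathbf r}e^{i\mathbf k\cdot\mathbf r}$ is smooth away from $\mathbf k=0$. Near that point it is a smooth function plus a smooth multiple of a quadratic form in the direction of the wavevector~\cite{cohen}. Hence
\begin{equation}
|K|\le Ct_0,\qquad |\nabla^4K(\mathbf k)|\le Ct_0|\mathbf k|^{-4}.
\label{kernel}
\end{equation}
Throughout, $C$ denotes positive constants that depend only on the lattice geometry, distances in momentum space are measured on the torus, and $\hbar=1$.

Modulating the on-site energies with period $T$ imprints phases $\vartheta^\alpha_{\mathbf v}(t)$ on the sites. At high frequency each hopping is multiplied by the time average
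\begin{equation}
\eta^{\alpha\beta}_{\mathbf r}=\overline{\exp i\big(\vartheta^\alpha_{\mathbf v+\mathbf r}-\vartheta^\beta_{\mathbf v}\big)}.
\end{equation}
As in Refs.~\cite{prl,pra}, we require this factor to be independent of the cell $\mathbf v$. It is then a Gram matrix with unit diagonal. By Bochner's theorem, $\eta^{\alpha\beta}_{\mathbf r}=\int e^{i\mathbf p\cdot\mathbf r}d\nu^{\alpha\beta}(\mathbf p)$ for complex measures $\nu^{\alpha\beta}$ on $T^3$ of total variation at most one. Every such drive therefore produces a superposition of shifted dipolar band structures,
\begin{equation}
H^{\alpha\beta}(\mathbf k)=\int K^{\alpha\beta}(\mathbf k+\mathbf p)\,d\nu^{\alpha\beta}(\mathbf p)+\mu^\alpha\delta^{\alpha\beta},
\label{filter}
\end{equation}
with static potentials $\mu^\alpha$. We call $\nu$ the filter. It has \emph{peak density} $D\ge1$ if each $\nu^{\alpha\beta}$ has a density of modulus at most $D$ relative to $d^3p/(2\pi)^3$. Physically, $D$ measures how strongly the drive dwells on particular momentum shifts.

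Our results are the following.

(i) For any such lattice and any integer $h\neq0$, a periodically modulated gradient yields a Floquet Hamiltonian with vanishing Chern numbers, Hopf invariant $h$, and
\begin{equation}
E_g\ge C^{-1}\,t_0\,|h|^{-3/4}.
\label{lower}
\end{equation}

(ii) With $c=a/3$ and $B$ at the body center, $h=\pm1$ is realized with $E_g>\tfrac34t_0>0.60\,t_{\rm nn}$.

(iii) Suppose a HI with $h\neq0$ lies within $E_g/4$, in operator norm, of a Hamiltonian~\eqref{filter} of peak density $D$. Then
\begin{equation}
E_g\le C\,t_0\,|h|^{-3/4}\log(2D).
\label{upper}
\end{equation}
For any filter whose effective hoppings vanish beyond $R_*$ cells, the same bound holds with $\log(2R_*)$ in place of $\log(2D)$.

The drives in (i) satisfy the hypothesis of (iii) with $D=5/4$. At bounded peak density, Eqs.~\eqref{lower} and~\eqref{upper} thus agree up to a constant.

\emph{Floquet engineering.}---Let $\langle\cdot\rangle$ denote the average over $\mathbf p\in T^3$, and let $\rho$ and $\Psi$ be trigonometric polynomials satisfying
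\begin{equation}
\langle\rho\rangle=1,\qquad|\Psi(\mathbf p)|<\rho(\mathbf p).
\label{budget}
\end{equation}
We first show that one gradient realizes, to any desired accuracy, the finite-range model with
\begin{equation}
\eta^{AA}_{\mathbf r}=\eta^{BB}_{\mathbf r}=\langle\rho\,e^{i\mathbf p\cdot\mathbf r}\rangle,\qquad
\eta^{AB}_{\mathbf r}=\langle\Psi e^{i\mathbf p\cdot\mathbf r}\rangle .
\label{target}
\end{equation}

Set $\zeta=\Psi/\rho$ and define the positive weight
\begin{equation}
W(\mathbf p,\varphi)=\rho\,\frac{1-|\zeta|^2}{|e^{i\varphi}-\zeta|^2}.
\end{equation}
By Poisson's formula, the averages of $W$ and $e^{i\varphi}W$ over $\varphi$ are $\rho$ and $\Psi$. For a large integer $L$, apply the on-site energies
\begin{equation}
\mu^\alpha_{\mathbf v}(t)=\dot s(t)\,\big(L^3v_x+L^2v_y+Lv_z+\delta_{\alpha A}\big).
\label{drive}
\end{equation}
This is a fixed linear potential with a sublattice offset, multiplied by one scalar waveform. Write $\mathbf p=(L^3,L^2,L)s$ and $\varphi=s$. Let $s$ advance by $2\pi$ in each period, at a speed fixed by $dt/ds\propto W(\mathbf p,\varphi)$. In the rotating frame, the matrix elements of the Hamiltonian are $K^{\alpha\alpha}(\mathbf k+\mathbf p)$ and $e^{i\varphi}K^{AB}(\mathbf k+\mathbf p)$.

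No fixed nonzero integer vector is orthogonal to $(L^3,L^2,L,1)$ once $L$ is large. The path therefore equidistributes on $T^4$ as $L\to\infty$, and time averages of continuous functions tend to their $W$-weighted averages.

To treat the dipolar tail, split $K$ into a continuous part and a bounded part supported within a distance $\varepsilon$ of the origin. The average of the first part converges uniformly in $\mathbf k$, by equicontinuity. The second part contributes at most $Ct_0$ times the fraction of time spent in a ball of radius $\varepsilon$. Bounding that ball by a continuous cutoff shows that the fraction is $O(\varepsilon^3)$ as $L\to\infty$, uniformly in its center. Since $\varepsilon$ is arbitrary, the averaged Hamiltonian converges in norm to the model~\eqref{target}.

The rotating-frame Hamiltonian is bounded by $Ct_0$. For small $t_0T$ the Magnus series converges, and the exact Floquet Hamiltonian differs from the average by $O(t_0^2T)$, uniformly in $\mathbf k$ and $L$. It is continuous in $\mathbf k$, because $\mathbf k+\mathbf p$ meets the singularity at only finitely many instants. For large $L$ and small $T$, it thus inherits the invariants of any gapped target, and its gap is arbitrarily close to that of the target.

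\emph{Dipolar Hopf insulators.}---Our targets have the form
\begin{equation}
H=\begin{pmatrix}X&f\\ f^*&-X/2\end{pmatrix},\qquad X=x_0\cos Nk_z,
\label{H}
\end{equation}
with $x_0>0$. The diagonal vanishes on the $2N$ planes $k_z=\kappa_j=(j-\tfrac12)\pi/N$, which we call walls. Choose a closed polygon with vertices $\mathbf w_0,\dots,\mathbf w_{2N}=\mathbf w_0$ in $\mathbb Z^2$, allowing repetitions, and set
\begin{equation}
\begin{split}
f(\mathbf k)&=\lambda\sum_{j=1}^{2N}\chi(k_z-\kappa_j)\,e^{i\mathbf u_j\cdot\mathbf k_\perp},\\
\mathbf u_j&=(-1)^{j+1}(\mathbf w_j-\mathbf w_{j-1}).
\end{split}
\label{f}
\end{equation}
Here $\lambda>0$, and $\chi(k)=\sum_n\chi_ne^{ink}$ is a trigonometric polynomial equal to one at $k=0$ and to zero at the other multiples of $\pi/N$ modulo $2\pi$. On wall $j$ we have $f=\lambda e^{i\mathbf u_j\cdot\mathbf k_\perp}$, so the model is gapped. Its Hopf invariant is twice the signed area of the polygon:
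\begin{equation}
h=\sum_{j=1}^{2N}\mathbf w_{j-1}\times\mathbf w_j .
\label{area}
\end{equation}

To see this, deform $\chi$ linearly into a narrow nonnegative bump with $\chi(0)=1$. The values of $f$ on the walls do not change, so the gap stays open. Between the bumps the lower band lies on one sublattice, alternately $B$ and $A$. We give it the phase $e^{i\mathbf w_j\cdot\mathbf k_\perp}$ between walls $j$ and $j+1$. Across an odd wall $j$, the eigenvector is
\begin{equation}
\big(\sin\xi\;e^{i\mathbf w_j\cdot\mathbf k_\perp},\;-\cos\xi\;e^{i\mathbf w_{j-1}\cdot\mathbf k_\perp}\big),
\end{equation}
where $\xi$ depends only on $k_z$ and runs from $0$ to $\pi/2$. Across an even wall the two phases are interchanged and $\xi$ runs back to $0$.

These eigenvectors join into a periodic gauge, so the Chern numbers vanish. In this gauge $A_z=0$, and $(A_x,A_y)$ depends only on $k_z$. At wall $j$ it moves along the straight segment from $\mathbf w_{j-1}$ to $\mathbf w_j$. Equation~\eqref{hopf} becomes $h=\oint(A_x\,dA_y-A_y\,dA_x)$, which is Eq.~\eqref{area}. Note that adding a common vector to all the $\mathbf u_j$ translates only the odd vertices. The resulting change in Eq.~\eqref{area} telescopes to zero.

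The gap is equally explicit. Since $\det(H-e)$ is a convex quadratic in $e$, one band lies below $-E$ and the other above $E$ whenever
\begin{equation}
|f|^2>E^2+\tfrac12E|X|-\tfrac12X^2
\label{gap}
\end{equation}
for all $\mathbf k$. The right side is at most $9E^2/8$, and is negative for $|X|>2E$. We therefore only need to bound $f$ close to the walls.

To generate Eq.~\eqref{H} from the dipolar hoppings, take $\mu^\alpha=0$ and
\begin{equation}
\begin{split}
\rho&=1-\tfrac14\cos Np_z,\qquad
\Psi=\sum_j\psi_j(p_z)\,e^{-i\mathbf u_j\cdot\mathbf p_\perp},\\
\psi_j&=\lambda\sum_n\frac{\chi_n}{t^{AB}_{(\mathbf u_j,n)}}\,e^{-in(p_z+\kappa_j)} .
\end{split}
\label{choice}
\end{equation}
The only intra-sublattice bonds that survive are $\mathbf r=(0,0,\pm N)$, and they give $x_0=\tfrac12t_0(a/Nc)^3$. The inter-sublattice bonds reproduce Eq.~\eqref{f}. The constraint~\eqref{budget} is met provided that
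\begin{equation}
\sum_j|\psi_j(p_z)|<\tfrac34 .
\label{psi}
\end{equation}

\emph{Unit linking number.}---Place $B$ at the body center and set $c=a/3$, so that $t^{AB}_{\mathbf r}$ spans the displacement $\mathbf r-(\frac12,\frac12,\frac12)$ in lattice units. Take $N=2$ and
\begin{equation}
\begin{split}
&(\mathbf u_1,\dots,\mathbf u_4)=\big((0,0),(0,1),(1,1),(1,0)\big),\\
&\chi(k)=\tfrac14\sum_{n=-1}^{2}e^{ink}=e^{ik/2}\cos k\,\cos\tfrac k2 .
\end{split}
\end{equation}
The polygon is the triangle $(0,0),(0,-1),(1,0)$, so $h=1$. Exchanging $x$ and $y$ gives $h=-1$.

The sixteen inter-sublattice bonds have horizontal length $a/\sqrt2$ and heights $\pm a/6$ or $\pm a/2$. By Eq.~\eqref{bare}, their magnitudes are
\begin{equation}
t_{\rm nn}=\frac{1944}{19^{5/2}}\,t_0\approx1.235\,t_0,\qquad
t'=\Big(\frac43\Big)^{3/2}t_0 .
\end{equation}
They depend on $j$ only through an overall phase. Orthogonality of the four harmonics on the four walls then gives $\sum_j|\psi_j|^2=\frac12\lambda^2(t_{\rm nn}^{-2}+t'^{-2})$. By the Cauchy--Schwarz inequality, $\sum_j|\psi_j|<1.47\,\lambda/t_0$. We may therefore take $\lambda=t_0/2$, while $x_0=27t_0/16$.

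We now verify Eq.~\eqref{gap} with $E=3/8$, in units $t_0=1$. Let $\sigma$ be the distance from $k_z$ to the nearest wall. If $|X|=x_0\sin2\sigma\le3/4$, then $\sigma<0.231$ and $\sigma\le0.52\sin2\sigma$. Subtracting the three smaller terms of Eq.~\eqref{f} from the largest gives
\begin{equation}
\begin{split}
\frac{|f|}{\lambda}&\ge\cos\sigma\cos\tfrac\sigma2-\cos\sigma\sin\tfrac\sigma2-\sqrt2\sin\sigma\cos\tfrac\sigma2\\
&\ge1-\big(\tfrac12+\sqrt2\big)\sigma-\tfrac58\sigma^2\ge1-2.06\,\sigma .
\end{split}
\end{equation}
Thus $|f|\ge\frac12-0.32|X|$. The left side of Eq.~\eqref{gap} exceeds the right side by at least
\begin{equation}
0.6024X^2-0.5075|X|+\tfrac7{64},
\end{equation}
which is positive because its discriminant is negative. Hence $E_g>3t_0/4$, proving (ii).

In units of $t_{\rm nn}$, this is more than twice the gap of Refs.~\cite{prl,pra}. Our lattice differs from theirs, so other normalizations are also informative. In their geometry the nearest in-plane inter-sublattice hopping is at most $0.61\,t_0$, so $0.26\,t_{\rm nn}$ is at most $0.16\,t_0$. Our gap exceeds $0.75\,t_0$ at the same in-plane spacing, and $0.25\,t_0$ if the lattice is dilated to two molecules per volume $a^3$. It is also more than $0.48$ times our largest inter-sublattice hopping, $t'$.

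\emph{Arbitrary linking number.}---A polygon with $2N$ edges of length at most $N$ can enclose an area of order $N^4$, while dipolar hoppings at distance $N$ are of order $N^{-3}$. We now show that both scalings can be achieved together.

Write $|h|=2S+\epsilon$ with $\epsilon\in\{0,1\}$. Let $m=\max(1,\lceil\sqrt S\rceil)$ and $S=qm+r$ with $0\le r<m$. An $m\times q$ rectangle with $r$ unit squares added in a further row has area $S$. Its boundary has at most six sides, each parallel to an axis and of length at most $m+1$. If $\epsilon=1$, append a loop around a triangle of area $1/2$. Orient the path according to the sign of $h$.

Let $N\ge9$ be the least integer with $N^2\ge6(m+1)$, so that $N\le C|h|^{1/4}$. Cutting the sides into steps of length at most $N$ produces at most $6(m+1)/N+9\le2N$ edges. We pad the list to $2N$ with steps of length zero. Finally, we add $(4N,0)$ to every $\mathbf u_j$, which leaves $h$ unchanged.

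For $\chi$ we use a shifted Fej\'er kernel,
\begin{equation}
\chi(k)=e^{4iNk}\left[\frac{\sin Nk}{2N\sin(k/2)}\right]^2 .
\end{equation}
Its coefficients are $\chi_n=(2N)^{-1}\max(0,1-|n-4N|/2N)$, and it obeys $\sum_j|\chi(k-\kappa_j)|=1$.

The two shifts ensure that every bond in Eq.~\eqref{choice} has horizontal and vertical lengths of order $N$, away from the zeros of $t^{AB}$. On these bonds $1/t^{AB}\propto R^5/[z(x+iy)]$, and its $l$th derivative with respect to $n$ is $O(N^{3-l}/t_0)$ for $l\le2$. The sequence $b_n=\chi_n/t^{AB}_{(\mathbf u_j,n)}$ therefore satisfies
\begin{equation}
\sum_n|b_n|\le\frac{CN^3}{t_0},\quad
\sum_n|b_{n+1}-2b_n+b_{n-1}|\le\frac{CN}{t_0},
\end{equation}
where the second sum includes the three corners of $\chi_n$. Summing by parts twice gives
\begin{equation}
|\psi_j(p_z)|\le\frac{C\lambda N^3}{t_0}\,\min\Big(1,\frac1{N^2|p_z+\kappa_j|^2}\Big).
\end{equation}
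The walls are spaced by $\pi/N$, so $\sum_j|\psi_j|\le C\lambda N^3/t_0$. Equation~\eqref{psi} thus holds with $\lambda=C^{-1}t_0N^{-3}$. The key point is that different walls use different parts of the drive cycle, so that their costs do not add.

Set $E=\min(x_0/3,\lambda/2)$. If $|X|\le2E$, the nearest wall is at a distance $\sigma<\pi/4N$, where $|\chi(\sigma)|\ge8/\pi^2$. It follows that
\begin{equation}
|f|\ge\big(16/\pi^2-1\big)\lambda>3E/\sqrt8 .
\end{equation}
Equation~\eqref{gap} is satisfied, and $E_g>2E\ge C^{-1}t_0N^{-3}$. This proves (i).

\emph{Optimality.}---To prove (iii), we approximate $\mathbf n$ by polynomials on an adaptive grid, in the manner of Refs.~\cite{bs,yomdin}. We then bound the linking number by the size of the grid, adapting the crossing-number estimate of Freedman and He~\cite{fh}.

By hypothesis we may replace $H$ by a Hamiltonian~\eqref{filter} of peak density $D$, with the same $h$ and with $|\mathbf n|\ge\Delta=E_g/4$. Let $\varrho(\mathbf p)$ be the sum of the moduli of its filter densities, so that $\langle\varrho\rangle\le C$ and $\varrho\le CD$. Put $M=t_0/\Delta$. Since $h\ne0$, the map $\mathbf n/|\mathbf n|$ is onto, and $\mathbf n$ varies by at least $2\Delta$. Equation~\eqref{kernel} then implies $M\ge C^{-1}$.

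For a cube $Q$ of side $\ell\le\pi/4$, let $3Q$ be the concentric cube of side $3\ell$. Let $e(Q)$ be the error of the best uniform approximation to $\mathbf n$ on $3Q$ by a polynomial of degree three. Denote by $d_Q$ the distance from $-\mathbf p$ to the center of $Q$. We approximate $K(\mathbf k+\mathbf p)$ by zero if $d_Q\le10\ell$, and by its Taylor polynomial otherwise. Equation~\eqref{kernel} gives
\begin{equation}
e(Q)\le Ct_0\,\big\langle\varrho\,(1+d_Q/\ell)^{-4}\big\rangle .
\end{equation}
The factor $(1+d_Q/\ell)^{-4}$ is summable over a grid of side $\ell$, and its average over $\mathbf p$ is $O(\ell^3)$. Consequently
\begin{equation}
\sum_{Q\text{ of side }\ell}e(Q)\le Ct_0,\qquad e(Q)\le Ct_0D\ell^3 .
\label{err}
\end{equation}

Start from the grid of side $\pi/4$, and repeatedly divide into eight every cube with $e(Q)\ge\Delta/2$. By Eq.~\eqref{err}, at most $C\min(\ell^{-3},M)$ cubes of side $\ell$ are divided, and none once $\ell^{-3}>CMD$. Summing over dyadic $\ell$, the final partition has
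\begin{equation}
\mathcal N\le CM\log(2D)
\label{count}
\end{equation}
cubes. The sides of touching cubes differ by at most a factor of two. Otherwise the parent $P$ of the smaller cube would satisfy $3P\subset3Q$, with $Q$ the larger cube. Then $e(P)\le e(Q)<\Delta/2$, and $P$ would not have been divided.

Let $\mathbf P_Q$ be the approximating polynomial for $Q$, and define
\begin{equation}
\tilde{\mathbf n}=\sum_Q\mathbf P_Q\prod_{i=1}^3\max(0,1-y_i^2)^3,
\end{equation}
where $\mathbf y$ is the displacement from the center of $Q$ divided by its side. This map is twice continuously differentiable. Up to a positive factor it is an average of vectors within $\Delta/2$ of $\mathbf n$, so it has Hopf invariant $h$. On each cube it consists of a bounded number of polynomial pieces of bounded degree.

We use one fact from real algebraic geometry. A system of polynomial equations and inequalities has a number of isolated solutions bounded in terms of the number of variables, the number of polynomials and their degrees~\cite{yomdin}. Let $\gamma$ and $\gamma'$ be the pre-images of two regular values of $\tilde{\mathbf n}/|\tilde{\mathbf n}|$. Within a cube, each meets almost every plane a bounded number of times. By Crofton's formula its length there is at most $C\ell$.

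The vanishing of the Chern numbers makes both curves null-homologous. Their linking number is then given by the Gauss integral
\begin{equation}
|h|=\Big|\oint_\gamma\oint_{\gamma'}\nabla G(\mathbf k-\mathbf k')\cdot(d\mathbf k\times d\mathbf k')\Big|,
\end{equation}
where $G$ is the Green's function of the Laplacian on $T^3$. Its gradient is the Euclidean one plus a bounded function. We split the integral into pairs of cubes $Q,Q'$.

If the cubes coincide or touch, the Euclidean part is $1/4\pi$ times the signed area swept out by $(\mathbf k-\mathbf k')/|\mathbf k-\mathbf k'|$. Almost every direction is attained a bounded number of times, by the same algebraic fact. Such a pair therefore contributes at most $C$, and there are at most $C\mathcal N$ of them.

Any other pair is separated by at least $\max(\ell,\ell')/2$, and contributes at most $C\ell\ell'/\mathrm{dist}(Q,Q')^2$. Let $g$ be the function equal to $\ell^{-2}$ on each cube of side $\ell$, so that $\int g^{3/2}=\mathcal N$. These pairs contribute at most
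\begin{equation}
C\iint\frac{g(\mathbf k)g(\mathbf k')}{|\mathbf k-\mathbf k'|^2}\,d^3k\,d^3k'\le C\Big(\int g^{3/2}\Big)^{4/3},
\end{equation}
by the Hardy--Littlewood--Sobolev inequality~\cite{lieb}. Thus $|h|\le C\mathcal N^{4/3}$, which together with Eq.~\eqref{count} proves Eq.~\eqref{upper}.

For hoppings of range $R_*$, convolve $\nu$ with a de la Vall\'ee Poussin kernel whose Fourier coefficients equal one up to that range. This leaves $H$ unchanged, keeps the total variation bounded, and gives $D\le CR_*^3$. The argument above then applies, completing (iii). If the hoppings have an infinite tail, the Fej\'er means of a continuous $H$ converge uniformly to it. Equation~\eqref{upper} then holds with $D=R_*^3$, for any order $R_*$ at which the error is below $E_g/4$.

\emph{Edge states.}---The models~\eqref{H} also have solvable surface bands. Cut the lattice sharply along a $(100)$ plane. At fixed $k_y$ and $k_z$, the entry $f$ becomes a Toeplitz operator $\hat f$ on a half-line. In the window $|X|\le2E$ around wall $j$, the $j$th term of Eq.~\eqref{f} dominates. The symbol of $\hat f$ then winds $u_j^x$ times, up to a constant that depends on the termination but not on $j$.

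If the winding is nonzero, $\hat f$ or $\hat f^\dagger$ has an exponentially localized null vector~\cite{toeplitz}. This is an exact eigenstate on one sublattice, with energy $-X/2$ or $X$. It sweeps through the whole interval $[-E,E]$ as $k_z$ crosses the wall. The $u_j^x$ cannot all be equal, since a common shift would then collapse the polygon onto a line and give $h=0$. At least one wall therefore carries such a band.

We close with the scope of these results. They concern single excitations of ideal two-level molecules, and are limited to fast modulation of the on-site energies. The drive~\eqref{drive} must shift the $A$ and $B$ transitions by the same gradient, as in the scheme of Ref.~\cite{pra}, without bringing other rotational levels into resonance. We have shown that a finite $L$ and frequency suffice, but have not minimized them, and the required gradients may be large. The constants in Eqs.~\eqref{lower} and~\eqref{upper} are not sharp. We also do not know whether the logarithm is necessary for filters of unbounded peak density.

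Several directions now suggest themselves. The polygon models give a family of HIs, in a fixed lattice, whose invariant is selected by the drive alone. They could be used to study how surface responses grow with $h$, and to probe interaction effects beyond the single-excitation sector. It would also be interesting to learn whether drives that change the rotational states themselves obey the same three-quarters law.

\end{document}
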